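\documentclass{article}

\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{example}[theorem]{Example}

\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Stab}{\operatorname{Stab}}
\newcommand{\aut}{\operatorname{Aut}}
\newcommand{\IMG}{\operatorname{IMG}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Pol}{\mathcal{P}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title{Normal subgroups and elementary amenability of automata groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Juschenko's criterion for a group acting on a rooted tree not to be elementary amenable, removing the need for rigid stabilizers. We prove that a finitely generated elementary amenable group of bounded automata is (locally finite)-by-(virtually abelian), which settles a conjecture of Juschenko, Steinberg and Wesolek. For polynomial activity of degree $k$ we show that $k+1$ virtually abelian extensions suffice, that this bound is sharp, and that the finitely generated level-transitive examples are virtually abelian. We also prove that the iterated monodromy group of a Thurston map is elementary amenable if and only if the orbifold of the map is parabolic. Parallel results hold for subexponential amenability.
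\end{abstract}

\section{Introduction}

Amenable groups were introduced by von Neumann as the groups carrying a left-invariant finitely additive probability measure defined on every subset. The evident examples are the finite groups, the abelian groups, and whatever can be built from them by subgroups, quotients, extensions and directed unions. These form Day's class $EG$ of \emph{elementary amenable} groups, \cite{Day}. Starting from the groups of subexponential growth one obtains the larger class $SG$ of \emph{subexponentially amenable} groups.

Both classes were separated from the class of amenable groups by means of finite automata. Grigorchuk's group of intermediate growth, \cite{G}, lies outside $EG$ by a theorem of Chou, \cite{C}. The Basilica group lies outside $SG$, \cite{GZ}, and is amenable, \cite{BV}. Amenability is now known for large families, including automata of bounded and linear activity, \cite{BKN}, \cite{AAV}, \cite{JNS}, and iterated monodromy groups of post-critically finite rational maps whose Julia set is not the sphere, \cite{MNZ1}. These theorems do not tell us which members of the families are elementary.

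The first general answer is due to Juschenko, \cite{J}. If $\mathcal A$ is a class of infinite finitely generated groups acting on rooted trees, and every rigid stabilizer of every member has a subquotient in $\mathcal A$, then no member of $\mathcal A$ is in $EG$. This applies to finitely generated branch groups; the just infinite case had been treated in \cite{MN}. Juschenko, Steinberg and Wesolek, \cite[Question 1.1]{JSW}, then asked what the elementary amenable groups of bounded automata look like. They showed that such a group is virtually abelian if it is the iterated monodromy group of a polynomial, if it contains an odometer, or if it is self-replicating of abelian wreath type. They conjectured that an elementary amenable generalized basilica group, which is a special kind of bounded automata group, is (locally finite)-by-(virtually abelian), and proved this in the balanced case.

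In Theorem \ref{main} we show that an infinite finitely generated elementary amenable group acting faithfully on a rooted tree has a normal subgroup with virtually abelian quotient which is \emph{small}: it keeps infinite index when restricted to the subtrees along some ray. The resulting criterion, Corollary \ref{criterion}, contains the one of \cite{J}. Our main work is to determine the small normal subgroups in two families, with the following consequences.
\begin{enumerate}[(A)]
\item Every finitely generated elementary amenable group of bounded automata is (locally finite)-by-(virtually abelian). This answers the question and proves the conjecture of \cite{JSW}, with no assumption of self-similarity or transitivity. More generally, an elementary amenable group of automata of polynomial activity of degree $k$ has rank at most $k+1$, where the rank counts virtually abelian extensions above the locally finite groups (Theorem \ref{polrank}). The bound is attained for every $k$.
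\item A finitely generated level-transitive group of automata of polynomial activity is in $EG$ only if it is virtually abelian, and in $SG$ only if it has subexponential growth (Theorem \ref{poltrans}).
\item The iterated monodromy group of a Thurston map, in particular of a post-critically finite rational map, is in $EG$ if and only if the orbifold of the map is parabolic. It is in $SG$ if and only if it has subexponential growth (Theorem \ref{img}).
\end{enumerate}
Polynomial activity cannot be dropped from (A) or (B). We give an elementary amenable automaton group of infinite rank, and another one which is weakly branch. We do not classify the elementary amenable groups of exponential activity. In particular, we do not know whether the contracting ones have finite rank.

The induction on rank goes back to Chou and was brought to trees in \cite{MN} and \cite{J}. Restrictions of normal subgroups to subtrees were used in \cite[Section 4]{JSW} for self-replicating groups. Other borrowed ideas are credited where they occur.

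\section{Automorphisms of rooted trees}\label{trees}

Let $T$ be a locally finite rooted tree and $T_v$ the subtree growing from a vertex $v$. A \emph{ray} is an infinite simple path $\xi$ from the root, and $\xi_n$ is its vertex on level $n$. The rays form the boundary $\partial T$. For $G\le\aut(T)$ we denote by $G^v\le\aut(T_v)$ the group induced on $T_v$ by $\Stab_G(v)$, and by $G_{(v)}$ the subgroup of $G$ fixing $T_v$ pointwise. Thus $G^v=\Stab_G(v)/G_{(v)}$. We put $G^0_\xi=\bigcup_n G_{(\xi_n)}$, an increasing union.

\begin{definition}
A normal subgroup $N$ of $G$ is \emph{small at the ray $\xi$} if $N^{\xi_n}$ has infinite index in $G^{\xi_n}$ for every $n$.
\end{definition}

The index $[G^v:N^v]$ depends only on the orbit of $v$. So if $G$ is level-transitive, the ray is irrelevant and we simply say that $N$ is \emph{small}. Since $\Stab_G(v)$ has finite index and $NG_{(v)}\cap\Stab_G(v)=\Stab_N(v)G_{(v)}$, we have
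\begin{equation}\label{index}
[G^v:N^v]=\infty\quad\Longleftrightarrow\quad [G:NG_{(v)}]=\infty .
\end{equation}
If $G$ is finitely generated, so are its subgroups of finite index. In that case $N$ is small at $\xi$ if and only if $[G:NG^0_\xi]=\infty$.

Suppose that $G$ is level-transitive and $N$ is normal in $G$. All $N$-orbits on level $n$ have the same size $M_n=M_n(N)$. If $v$ is on level $n$, then $M_{n+j}/M_n$ is the size of the $N^v$-orbits on level $j$ of $T_v$. Consequently, \emph{$N$ is finite if and only if the sequence $M_n$ is bounded}, and then $N^v=1$ for all sufficiently deep $v$.

Now let $T=X^*$ be the tree of words over an alphabet of $d\ge2$ letters, with boundary $X^\omega$. The \emph{section} $g|_v$ is defined by $g(vw)=g(v)g|_v(w)$, so that $(gh)|_v=g|_{h(v)}h|_v$. An automorphism is \emph{finite-state} if it has finitely many sections. Put
$$\alpha_n(g)=|\{v\in X^n: g|_v\ne1\}|,\qquad \alpha_n(S)=\sum_{s\in S}\alpha_n(s)$$
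for a finite set $S$. Note that $\alpha_n(gh)\le\alpha_n(g)+\alpha_n(h)$. For $k\ge0$, the finite-state automorphisms with $\alpha_n(g)=O(n^k)$ form the group $\Pol_k$ of automata of \emph{polynomial activity of degree at most $k$}. The elements of $\Pol_0$ are the \emph{bounded} automata. We write $\Pol_{-1}$ for the locally finite group of \emph{finitary} automorphisms, those with $\alpha_n(g)=0$ for large $n$. For each $k\ge-1$ and each $n$, we have $g\in\Pol_k$ if and only if all sections of $g$ on level $n$ are in $\Pol_k$.

Let $S\subset\Pol_k$ be finite and symmetric, $k\ge0$, and let $Q$ consist of $1$ and all sections of elements of $S$. The \emph{diagram} of $S$ has vertex set $Q\setminus\{1\}$ and an arrow $s\to s|_x$ for each $x\in X$ with $s|_x\ne1$. By Sidki, \cite{Si}, distinct directed cycles of the diagram are disjoint, and $s\in Q$ lies in $\Pol_j$ if and only if no directed path from $s$ meets more than $j+1$ cycles. In particular, an arrow that leaves a cycle ends in $\Pol_{k-1}$.

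Call $\xi$ a \emph{top ray} of $g\in\Pol_k$ if $g|_{\xi_n}\notin\Pol_{k-1}$ for all $n$. The corresponding path never leaves a cycle, so $g$ has finitely many top rays. Every vertex $v$ with $g|_v\notin\Pol_{k-1}$ lies on one of them.

Replacing $X$ by $X^p$, where $p$ is a common multiple of the lengths of the cycles, we can arrange that \emph{every cycle is a loop}. We then call $S$ \emph{normalized}. In that case each $s\in Q\setminus\{1\}$ satisfies $s|_x=s$ for at most one letter $x$, and every infinite path in the diagram eventually stays on one loop. This change of alphabet preserves the degree of activity, the action on the boundary, level-transitivity and smallness.

\section{Elementary amenable groups}

We treat $EG$ and $SG$ together. A \emph{base class} is a class $\B$ of groups that contains the abelian groups and is closed under subgroups, quotients, finite direct products and overgroups of finite index. Let $E(\B)$ be its closure under subgroups, quotients, extensions and directed unions. The virtually abelian groups form a base class with $E(\B)=EG$. The groups whose finitely generated subgroups have subexponential growth form one with $E(\B)=SG$.

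We use a variant of the hierarchies of Chou and Osin, \cite{C}, \cite{O}, which ignores finite index. Let $E_0$ be the class of locally finite groups. For an ordinal $\alpha>0$, a group belongs to $E_\alpha$ if each of its finitely generated subgroups $H$ has a normal subgroup $N\in\bigcup_{\beta<\alpha}E_\beta$ with $H/N\in\B$. These classes increase with $\alpha$, and $\B\subset E_1$. Membership in $E_\alpha$ can be tested on finitely generated subgroups.

\begin{lemma}\label{rank}
Each $E_\alpha$ is closed under subgroups, quotients, finite direct products and overgroups of finite index. If $L\in E_\alpha$ is normal in $G$ and $G/L\in E_\beta$, then $G\in E_{\alpha+\beta}$. Moreover, $E(\B)=\bigcup_\alpha E_\alpha$.
\end{lemma}
\begin{proof}
The closure properties are clear for $\alpha=0$. For subgroups they hold by definition, and for quotients and products they follow by induction, taking images and products of the subgroups $N$. Let $H$ be a finitely generated subgroup of a finite index overgroup of a group in $E_\alpha$, $\alpha>0$. It has a normal subgroup $H_0\in E_\alpha$ of finite index. Choose $N\lhd H_0$ as in the definition, and let $N'$ be the intersection of the finitely many $H$-conjugates of $N$. Then $H_0/N'$ embeds in a finite power of $H_0/N$, so $H/N'\in\B$, as required.

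For extensions we use induction on $\beta$. Let $H\le G$ be finitely generated. If $\beta=0$, then $H\cap L$ has finite index in $H$, so $H\in E_\alpha$. Otherwise $H/(H\cap L)$ has a normal subgroup in some $E_{\beta'}$, $\beta'<\beta$, with quotient in $\B$. Its preimage in $H$ is in $E_{\alpha+\beta'}$, and $\alpha+\beta'<\alpha+\beta$.

Thus $\bigcup E_\alpha$ contains $\B$ and is closed under the four operations. The inclusion $E_\alpha\subset E(\B)$ follows by induction.
\end{proof}

The \emph{rank} $\rk G$ of $G\in E(\B)$ is the least $\alpha$ with $G\in E_\alpha$. A finitely generated group has rank at most $1$ exactly when it is (locally finite)-by-$\B$.

\begin{theorem}\label{main}
Let $\B$ be a base class, and let $G\in E(\B)$ be an infinite finitely generated group of automorphisms of a locally finite rooted tree. Then:
\begin{enumerate}[(i)]
\item there is a ray $\xi$ with $\rk G^{\xi_n}=\rk G$ for all $n$;
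\item there is a normal subgroup $N$, with $G/N\in\B$ and $\rk N<\rk G$, which is small at every such ray.
\end{enumerate}
\end{theorem}
\begin{proof}
If $w$ is a child of $v$, then $G^w$ is a subquotient of $G^v$. Conversely, a finite index subgroup of $G^v$ embeds in the product of the groups $G^w$ over the children of $v$. So if $\rk G^v>0$, some child $w$ has $\rk G^w=\rk G^v$. Since $\rk G>0$, this proves (i).

By the definition of the rank there is $N\lhd G$ with $G/N\in\B$ and $\rk N<\rk G$. If $N^v$ has finite index in $G^v$, then $\rk G^v=\rk N^v\le\rk N<\rk G$. This proves (ii).
\end{proof}

\begin{corollary}\label{criterion}
Let $\mathcal A$ be a class of infinite finitely generated groups of automorphisms of locally finite rooted trees. Assume that whenever $G\in\mathcal A$, and $N\lhd G$ is small at some ray and satisfies $G/N\in\B$, the group $N$ has a subquotient in $\mathcal A$. Then no member of $\mathcal A$ is in $E(\B)$.
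\end{corollary}
\begin{proof}
Otherwise apply Theorem \ref{main} to a member of $\mathcal A\cap E(\B)$ of least rank.
\end{proof}

The criterion is also necessary, since the class of all such groups outside $E(\B)$ satisfies its hypothesis. It contains the theorem of \cite{J}. Indeed, if $g\in N$ moves $v$ and $h$ is in the rigid stabilizer of $v$, then $hgh^{-1}g^{-1}\in N$ acts on $T_v$ as $h$. So the hypothesis of \cite{J} gives a subquotient in $\mathcal A$ for every $N\ne1$. The case $N=1$ does not occur there. For $SG$ it is excluded by the assumption of exponential growth. For $EG$ it is excluded because a finitely generated virtually abelian group whose rigid stabilizers are all infinite would contain $\Z^m$ for every $m$.

\begin{corollary}\label{transitive}
Let $G$ be a finitely generated level-transitive group all of whose small normal subgroups are finite. If $G\in E(\B)$, then $G\in\B$.
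\end{corollary}
\begin{proof}
We may assume that $G$ is infinite. The subgroup $N$ of Theorem \ref{main} is finite, so it meets the stabilizer of some level trivially. This stabilizer has finite index in $G$ and embeds in $G/N$.
\end{proof}

\section{Applications}

\paragraph*{Automata of polynomial activity.}
We begin by showing that the activity of the generators bounds the orbits of a small normal subgroup. The reason is that the points of such an orbit can be sent to infinity along disjoint paths.

\begin{lemma}\label{cover}
Let $G\le\aut(X^*)$ be generated by a finite symmetric set $S$, let $N\lhd G$, and let $v\in X^n$ satisfy $[G^v:N^v]=\infty$. Let $K$ be generated by a finite symmetric set $R\subset N$. Then:
\begin{enumerate}[(i)]
\item every $K$-orbit in $Gv$ has at most $\alpha_n(S)(\alpha_n(R)+1)$ elements;
\item if $|Gv|>\alpha_n(S)\alpha_n(R)$, some $K$-orbit in $Gv$ has at most $\alpha_n(S)$ elements.
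\end{enumerate}
\end{lemma}
\begin{proof}
We first show that the set $F=\{g(v): g\in N,\ g|_v=1\}$ has at most $\alpha_n(S)$ elements. For $w\in F$ choose $g_w\in N$ with $g_w(v)=w$ and $g_w|_v=1$. By (\ref{index}), the Schreier graph of $G/NG_{(v)}$ is infinite. Hence there are $s_1,s_2,\ldots\in S$ such that the elements $h_t=s_t\cdots s_1$, $t\ge0$, lie in distinct cosets of $NG_{(v)}$. The pair
$$(h_t(w),\,h_t|_w)=\bigl(h_tg_w(v),\,(h_tg_w)|_v\bigr)$$
determines the coset $h_tg_wG_{(v)}$, hence $h_tNG_{(v)}$, hence $t$, and then $w$. So these pairs are distinct for distinct $(t,w)$, and only finitely many have trivial second entry. For each $w\in F$ there is therefore a $t$ with $h_t|_w=1$ and $h_{t+1}|_w\ne1$. The corresponding vertices $h_t(w)$ are distinct, and an element of $S$ has a nontrivial section at each of them. Thus $|F|\le\alpha_n(S)$. The same bound holds at every vertex of $Gv$.

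Join $u\in Gv$ to $r(u)$ whenever $r\in R$ and $r|_u=1$. By the above, each component of this graph has at most $\alpha_n(S)$ vertices. A component that is not a whole $K$-orbit contains a vertex at which some $r\in R$ has a nontrivial section. There are at most $\alpha_n(R)$ such components, and both statements follow.
\end{proof}

The next lemma is a version of the logarithmic estimates of Bondarenko, \cite{Bo}. We prove the form that we need.

\begin{lemma}\label{depth}
Let $S\subset\Pol_k$ be normalized, and let $Q$ be as in Section \ref{trees}. There is an integer $h$ such that the following holds with $\lambda(L)=(\lceil\log_2L\rceil+3)^h$. If $g$ is a product of at most $L$ elements of $Q$, then:
\begin{enumerate}[(i)]
\item if $g\ne1$, it acts nontrivially on level $\lambda(L)$;
\item if $g$ fixes $x^{\lambda(L)}$, where $x\in X$, it fixes the ray $x^\omega$.
\end{enumerate}
\end{lemma}
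\begin{proof}
For a formal word $w=s_L\cdots s_1$ over $Q$ and $x\in X$, let $w|_x$ be the word $s_L|_{x_L}\cdots s_1|_{x_1}$, where $x_1=x$ and $x_{i+1}=s_i(x_i)$. A \emph{step} replaces $w$ by $w|_x$ for an arbitrary input $x$. Each subword then makes a step with its own input. Give $1$ height $0$, and give $s\in Q\setminus\{1\}$ height one more than the largest height of a section $s|_x\ne s$. Let $D_j$ be the largest number of steps that change the word, in any sequence of steps starting from a word of length at most $L$ with entries of height at most $j$. Then $D_0=0$. We will show that
\begin{equation}\label{rec}
D_j+1\le(D_{j-1}+1)(\lceil\log_2L\rceil+3).
\end{equation}

Call an entry of height $j$ \emph{high}. A high entry that changes is no longer high. Two consecutive high entries are \emph{linked} if some input leaves unchanged the subword that starts at one and ends at the other. Any other input changes both of them, since each has only one loop and the entries permute $X$. A \emph{block} is the subword spanned by a maximal chain of linked high entries. In each step a block either is unchanged or loses all its high entries.

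Consider two consecutive blocks during $D_{j-1}+1$ steps. In one of these steps the word between them does not change. So if both survive, they have become linked. Pairing off consecutive blocks, we see that their number $b$ drops to at most $\lceil b/2\rceil$. After $(D_{j-1}+1)\lceil\log_2L\rceil$ steps at most one block remains. While it survives, the words on its two sides change at most $2D_{j-1}$ times in total. One step may destroy it, and at most $D_{j-1}$ changes can follow. This proves (\ref{rec}). If $h$ is the largest height, fewer than $\lambda(L)$ steps change the word.

For (i), let $w$ represent $g$, and take a shortest $u\in X^*$ such that $w|_u$ acts nontrivially on $X$. Every step along $u$ changes the word, or we could delete a letter of $u$. So $|u|<\lambda(L)$. For (ii), there is $i<\lambda(L)$ such that $w'=w|_{x^i}$ satisfies $w'|_x=w'$. Since $w'$ fixes $x$, it fixes $x^\omega$.
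\end{proof}

We will twice use the following remark.
\begin{quote}
$(*)$ If a nondecreasing sequence of positive integers satisfies $m_{n+j(n)}\ge2m_n$ for all large $n$, with $j(n)=O((\log n)^h)$, then it is not bounded by a polynomial.
\end{quote}
Indeed, it doubles at least a constant times $n/(\log n)^h$ times between $n$ and $2n$.

\begin{lemma}\label{finiteorbit}
Let $G\le\Pol_k$ be finitely generated, $k\ge0$, and let $N\lhd G$ be small at $\xi$. Then the orbit $K\xi$ is finite for every finitely generated $K\le N$.
\end{lemma}
\begin{proof}
Put $O_n=K\xi_n$, so that $|K\xi|=\sup|O_n|$. By Lemma \ref{cover}(i), $|O_n|$ is bounded by a polynomial. Suppose that $K\xi$ is infinite, and take a normalized generating set of $K$.

For every $n$ some generator has a nontrivial section at a vertex of $O_n$, since otherwise the rays of $K\xi$ would differ only in their first $n$ letters. By K\"onig's lemma there is a ray $\eta$, with $\eta_n\in O_n$ for all $n$, along which some generator has only nontrivial sections. The corresponding path ends in a loop, so $\eta=ux^\omega$ with $x\in X$. Moreover $K\eta_n=O_n$, so $K\eta$ is infinite.

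Let $n\ge|u|$. By Schreier's lemma, $\Stab_K(\eta_n)$ is generated by elements of length at most $2|O_n|$. One of them moves $\eta$, and by Lemma \ref{depth}(ii) its section at $\eta_n$ moves $x^j$, where $j=\lambda(2|O_n|)$. Hence $|O_{n+j}|\ge2|O_n|$, which contradicts $(*)$.
\end{proof}

\begin{lemma}\label{drop}
Let $K\le\Pol_k$ be finitely generated, $k\ge0$, and let $K\xi$ be finite. Then for some $n$ a finite index subgroup of $K^{\xi_n}$ embeds in a finite direct product of groups $K^w$, each contained in $\Pol_{k-1}$.
\end{lemma}
\begin{proof}
For large $n$ we have $\Stab_K(\xi_n)=\Stab_K(\xi)$. Take a normalized finite generating set of this group. Then $L=K^{\xi_n}$ is generated by the sections of these generators at $\xi_n$. For large $n$, each of those sections is trivial or lies on a loop which the rest of $\xi$ follows. If $L=1$ we are done. Otherwise $\xi=\xi_nx^\omega$, and every generator $g$ of $L$ satisfies
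$$g(x)=x,\qquad g|_x=g,\qquad g|_y\in\Pol_{k-1}\quad(y\ne x).$$
The same then holds for all $g\in L$. If such a $g$ fixes the first level and $g|_y=1$ for all $y\ne x$, then $g=1$. So the stabilizer of the first level in $L$ embeds in $\prod_{y\ne x}K^{\xi_ny}$.
\end{proof}

\begin{theorem}\label{polrank}
Let $\B$ be a base class. If $G\le\Pol_k$ belongs to $E(\B)$, then $\rk G\le k+1$. In particular, a finitely generated group of bounded automata is in $EG$ if and only if it is (locally finite)-by-(virtually abelian). It is in $SG$ if and only if it is (locally finite)-by-(subexponential growth).
\end{theorem}
\begin{proof}
We use induction on $k$, the case $k=-1$ being clear. Let $k\ge0$. We may assume that $G$ is infinite and has a finite symmetric generating set $S$. Take $\xi$ and $N$ from Theorem \ref{main}, and let $O$ be the subtree $\bigcup_jG\xi_j$. Then $N$ is small at every ray of $O$.

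The elements of $S$ have finitely many top rays. Choose $n$ so that each top ray not contained in $O$ has left $O$ by level $n$, and put $v=\xi_n$. If $w\in T_v$ is not in $O$, then no vertex of $Gw$ lies on a top ray. So all sections of the generators on $Gw$ are in $\Pol_{k-1}$, and $G^w\le\Pol_{k-1}$. By induction, $\rk G^w\le k$.

Let $K\le N$ be finitely generated and let $\eta$ be a ray through $v$. We claim that $\rk K^{\eta_j}\le k$ for large $j$. If $\eta$ leaves $O$, this follows from the previous paragraph. If $\eta$ stays in $O$, then $K\eta$ is finite by Lemma \ref{finiteorbit}, and the claim follows from Lemma \ref{drop} and the induction hypothesis. Theorem \ref{main}(i), applied to $K^v$ if this group is infinite, now gives $\rk K^v\le k$.

Every finitely generated subgroup of $N^v$ lies in some $K^v$, so $\rk N^v\le k$. The group $G^v/N^v$ is a subquotient of $G/N$ and hence belongs to $\B$. Therefore $\rk G=\rk G^v\le k+1$.
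\end{proof}

\paragraph*{Level-transitive groups.}
For these groups the answer does not depend on the degree, and the locally finite kernel disappears.

\begin{theorem}\label{poltrans}
Let $G\le\Pol_k$ be finitely generated and level-transitive. Then every small normal subgroup of $G$ is finite. Consequently, $G\in E(\B)$ if and only if $G\in\B$, for every base class $\B$.
\end{theorem}
\begin{proof}
The argument rests on two claims.

\begin{claim}\label{closure}
If a small normal subgroup of $G$ is the normal closure of a finite set, then it is finite.
\end{claim}

\begin{claim}\label{majority}
The orbits of the finite normal subgroups of $G$ have uniformly bounded size.
\end{claim}

We deduce the theorem first. Let $N$ be small. The normal closure in $G$ of a finite subset of $N$ is also small, hence finite. So $N$ is a directed union of finite normal subgroups of $G$. By Claim \ref{majority} the sequence $M_n(N)$ is bounded, so $N$ is finite. The last assertion follows from Corollary \ref{transitive}.

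\medskip
\emph{Proof of Claim \ref{closure}.} Let $N$ be the small normal closure of a finite symmetric set $R$. Take a normalized generating set $S\supset R$ of $G$, and let $Q$ be as in Section \ref{trees}.

Call a pair $(v,v')$ of vertices on level $n$ \emph{basic} if $(v,v')=(h(u),hg(u))$ for some $h\in G$, $g\in R$ and $u\in X^n$. Then $hgh^{-1}$ maps $v$ to $v'$. Any two vertices in one $N$-orbit are joined by a chain of fewer than $M_n$ basic pairs. For each basic pair fix $g$, $u$ and $h=s_t\cdots s_1$, with $s_i\in S$, such that the pairs
\begin{equation}\label{pairs}
\bigl(s_i\cdots s_1(u),\ s_i\cdots s_1g(u)\bigr),\qquad 0\le i\le t,
\end{equation}
are distinct. In particular $t<d^{2n}$.

Let $R_n$ consist of the chosen elements $hgh^{-1}$ and their inverses. It has at most $2d^{2n}$ elements, each of length at most $2d^{2n}$. So $\alpha_{5n}(R_n)\le4d^{4n}\alpha_{5n}(S)$, and $d^{5n}>\alpha_{5n}(S)\alpha_{5n}(R_n)$ for large $n$. By Lemma \ref{cover}(ii), some orbit of $\langle R_n\rangle$ on level $5n$ has at most $\alpha_{5n}(S)$ elements. This orbit projects onto an $N$-orbit on level $n$. Hence
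\begin{equation}\label{polbound}
M_n=O(n^k).
\end{equation}

Each pair (\ref{pairs}) lies in one $N$-orbit. So a given vertex occurs at most $M_n$ times as a first entry, and at most $M_n$ times as a second entry. It follows that
$$(hgh^{-1})|_v=h|_{g(u)}\;g|_u\;(h|_u)^{-1}$$
is a product of at most $2M_n\alpha_n(S)+1$ elements of $Q$. Now compose along chains. For any $v,v'$ in one $N$-orbit we obtain an element $\theta_{v,v'}$ which is the section at $v$ of an element of $N$ mapping $v$ to $v'$, and whose $Q$-length is bounded by a fixed polynomial in $n$. Take $\theta_{v,v}=1$. For $v,v',v''$ in one $N$-orbit, $s\in S$ and $g\in R$, the elements
$$\theta_{v,v''}^{-1}\theta_{v',v''}\theta_{v,v'},\qquad
\theta_{v,v'}^{-1}\,(s|_{v'})^{-1}\,\theta_{s(v),s(v')}\,s|_v,\qquad
\theta_{v,g(v)}^{-1}\,g|_v$$
belong to $N^v$ and also have polynomially bounded $Q$-length.

Suppose that for some $n$ they are all trivial. Consider the set of $g\in N$ such that $g|_v=\theta_{v,g(v)}$ for all $v\in X^n$. The three families of identities show that it is a subgroup, that it is normalized by $S$, and that it contains $R$. So it equals $N$. Then $N$ acts faithfully on level $n$ and is finite.

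Otherwise, for every $n$ one of these elements is nontrivial. By Lemma \ref{depth}(i) it acts nontrivially on a level $j(n)$ bounded by a power of $\log n$. Then $M_{n+j(n)}\ge2M_n$, which contradicts (\ref{polbound}) by $(*)$.

\medskip
\emph{Proof of Claim \ref{majority}.} The counting here is close to the treatment of commensurated sets in \cite[Section 2]{MNZ2}. Conjugating $G$ in $\aut(X^*)$, we may assume that $k$ is the least integer for which a conjugate of $G$ lies in $\Pol_k$. Since $G$ is infinite, $k\ge0$. Let $S$ be a finite symmetric generating set. Call $(s,v)\in S\times X^n$ \emph{bad} if $s|_v\notin\Pol_{k-1}$. There are finitely many top rays, so the number of bad pairs is at most a constant $C$ independent of $n$.

Let $A\lhd G$ be finite. Choose $n$ so large that $A^v=1$ for all $v\in X^n$, and that some vertex $v_0\in X^n$ lies on no top ray of an element of $A$. We will show that $M=M_n(A)$ is at most $3C$. For $v,v'$ in one $A$-orbit on level $n$, the section $\theta_{v,v'}=a|_v$ is the same for all $a\in A$ with $a(v)=v'$. We have
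\begin{equation}\label{theta}
\theta_{v',v''}\theta_{v,v'}=\theta_{v,v''},\qquad
\theta_{h(v),h(v')}\,h|_v=h|_{v'}\,\theta_{v,v'}\quad(h\in G).
\end{equation}
Say that $v$ and $v'$ are equivalent if $\theta_{v,v'}\in\Pol_{k-1}$. The orbit $D_0=Av_0$ is a single equivalence class.

For any $A$-orbit $D\subset X^n$ choose $h=s_t\cdots s_1$ with $h(D_0)=D$ such that the orbits $s_i\cdots s_1(D_0)$ are distinct. Each bad pair has the form $(s_{i+1},s_i\cdots s_1(v))$ for at most one $i$ and one $v\in D_0$. So $h|_v\in\Pol_{k-1}$ for all but at most $C$ vertices $v\in D_0$. By (\ref{theta}), $D$ contains an equivalence class $D^*$ with at least $M-C$ elements. Fix $v_D\in D^*$, and define $\psi\in\aut(X^*)$ by
$$\psi(uw)=u\,\theta_{u,v_D}(w)\qquad(u\in D,\ w\in X^*).$$

Suppose that $M>3C$. Given $s\in S$ and $D$, there is then $v\in D^*$ with $s(v)\in s(D)^*$ and $s|_v\in\Pol_{k-1}$. For every $u\in D$, (\ref{theta}) gives
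$$(\psi s\psi^{-1})|_u=\theta_{s(u),v_{s(D)}}\;s|_u\;\theta_{v_D,u}
=\theta_{s(v),v_{s(D)}}\;s|_v\;\theta_{v_D,v}\in\Pol_{k-1}.$$
Thus $\psi G\psi^{-1}\le\Pol_{k-1}$, contrary to the choice of $k$.
\end{proof}

A level-transitive group is \emph{weakly branch} if all its rigid stabilizers are nontrivial, and hence infinite. As noted after Corollary \ref{criterion}, a finitely generated group of this kind is not virtually abelian.

\begin{corollary}\label{weakly}
No finitely generated weakly branch group of automata of polynomial activity is elementary amenable.
\end{corollary}

\paragraph*{Iterated monodromy groups.}
A \emph{Thurston map} is an orientation-preserving branched covering $f:S^2\to S^2$ of degree $d\ge2$ whose post-critical set
$$P=\{f^n(c): c\text{ critical},\ n\ge1\}=\{p_1,\ldots,p_r\}$$
is finite. No expansion is assumed. The group $\pi_1(S^2\setminus P,z_0)$ acts by monodromy on the tree $T=\bigsqcup_nf^{-n}(z_0)$, transitively on each level. Its image is $G=\IMG(f)$; see \cite{N}. It is generated by the images $\gamma_i$ of loops around the points $p_i$, and $\gamma_1\cdots\gamma_r=1$.

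The cycles of $\gamma_i$ on level $n$ correspond to the points $z\in f^{-n}(p_i)$. The cycle of $z$ has length $\deg(f^n,z)$, and its vertices are children of those in the cycle of $f(z)$. If $z\notin P$, no iterated preimage of $z$ is critical or belongs to $P$.

Let $\nu_i\in\{2,3,\ldots,\infty\}$ be the order of $\gamma_i$, that is, the least common multiple of these local degrees. The numbers $\nu_i$ define the \emph{orbifold} of $f$. Let $\mu$ be the uniform measure on $\partial T$, and let $\ell_i(\xi)\le\nu_i$ be the size of the $\gamma_i$-orbit of the ray $\xi$. The Riemann--Hurwitz formula gives $\sum_i|f^{-n}(p_i)|=(r-2)d^n+2$. Dividing by $d^n$ and passing to the limit, we get
\begin{equation}\label{RH}
\sum_{i=1}^r\int\frac{d\mu}{\ell_i}=r-2 .
\end{equation}
Hence $\sum1/\nu_i\le r-2$. The orbifold is \emph{parabolic} if equality holds and \emph{hyperbolic} otherwise. In the parabolic case $(\nu_i)$ is, up to order, one of $(\infty,\infty)$, $(2,2,\infty)$, $(2,4,4)$, $(2,3,6)$, $(3,3,3)$, $(2,2,2,2)$. Then $G$ is a quotient of the corresponding Euclidean orbifold group, so it is virtually abelian.

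We say that a subgroup $N$ \emph{preserves lengths} if $\ell_i\circ g=\ell_i$ almost everywhere for all $i$ and all $g\in N$. The following proof is Scott's inequality, \cite{Sc}, carried out with von Neumann dimension; see \cite[Chapter 1]{L} for the latter.

\begin{lemma}\label{scott}
Every small normal subgroup $N$ of $\IMG(f)$ preserves lengths.
\end{lemma}
\begin{proof}
The subgroups $H_\xi=NG^0_\xi$ have infinite index, and $H_{g\xi}=gH_\xi g^{-1}$. Put $m_i(\xi)=\min\{m\ge1:\gamma_i^m\in H_\xi\}$, with $\min\emptyset=\infty$. The functions $m_i$ are Borel and $N$-invariant, so it suffices to show that $m_i=\ell_i$ almost everywhere.

Suppose that $\ell_i(\xi)=\ell<\infty$, and let $z_n$ be the point corresponding to the cycle of $\xi_n$. If some $z_n$ is outside $P$, then $\gamma_i^\ell$ fixes $T_{\xi_n}$ pointwise, so $m_i(\xi)\le\ell$. For a given $\ell$, at most $r\ell$ rays have all $z_n$ in $P$. Thus $m_i\le\ell_i$ almost everywhere. By (\ref{RH}) it remains to prove that
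\begin{equation}\label{scottineq}
\sum_i\int\frac{d\mu}{m_i}\le r-2 .
\end{equation}

The function $\tau(g)=\mu\{\xi:g\in H_\xi\}$ is positive definite and invariant under conjugation. Its GNS representation, on a Hilbert space $V$, generates a finite von Neumann algebra $\mathcal M$ with trace $\tau$, and $V=L^2(\mathcal M,\tau)$. We can realize $V$ inside the direct integral of the spaces $\ell^2(G/H_\xi)$, with cyclic vector the field of indicator functions of the cosets $H_\xi$. Therefore, for a subgroup $L\le G$, the projection onto the $L$-invariant vectors has trace $\int[L:L\cap H_\xi]^{-1}d\mu$. In particular, $V$ has no nonzero $G$-invariant vector. Also, the right $\mathcal M$-module $V_i=\overline{(1-\gamma_i)V}$ has dimension $1-\int m_i^{-1}d\mu$, while $\dim V=1$. Consider the module maps
$$V\xrightarrow{\ \delta\ }\bigoplus_iV_i\xrightarrow{\ \varepsilon\ }V,\qquad
\delta(x)=((1-\gamma_i)x)_i,\quad \varepsilon((x_i)_i)=\sum_i\gamma_1\cdots\gamma_{i-1}x_i .$$
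We have $\varepsilon\delta=1-\gamma_1\cdots\gamma_r=0$, and $\delta$ is injective. The image of $\varepsilon$ contains $(1-\gamma_1\cdots\gamma_i)V$ for every $i$. A vector orthogonal to it is thus $G$-invariant, so the image is dense. Hence $\sum\dim V_i\ge2$, which is (\ref{scottineq}).
\end{proof}

\begin{lemma}\label{lengths}
If the orbifold of $f$ is hyperbolic, every normal subgroup $N$ of $\IMG(f)$ that preserves lengths is finite.
\end{lemma}
\begin{proof}
For $z\in S^2$ choose a backward orbit $z=w_0,w_1,\ldots$ at random, taking $w_{m+1}\in f^{-1}(w_m)$ with probability $\deg(f,w_{m+1})/d$. Put $\Lambda_z=\lim_m\deg(f^m,w_m)$, which may be infinite. If a vertex $v$ on level $n$ lies in the $\gamma_i$-cycle of $z$, then $\ell_i$ is distributed on $\partial T_v$ as $\deg(f^n,z)\Lambda_z$.

Call $z$ \emph{irregular} if $\Lambda_z$ is not almost surely constant. Irregular points lie in $P$, and their images are irregular. If there were none, each $\ell_i$ would be almost everywhere constant, hence equal to $\nu_i$, and the orbifold would be parabolic by (\ref{RH}). So there is an irregular periodic point $p=p_i$. Let $q$ be its period, write $\gamma=\gamma_i$ and $\ell=\ell_i$, and let $n$ be any multiple of $q$.

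Let $W_n$ be the set of vertices $v$ on level $n$ such that $\ell$ is not almost everywhere constant on $\partial T_v$. This set is $N$-invariant. It is the union of the $\gamma$-cycles of the irregular points of $f^{-n}(p)$. There are at most $r$ such points, and $p$ is one of them.

Suppose first that the periodic orbit of $p$ contains no critical point. Every $z\in P\cap f^{-n}(p)$ reaches this orbit within $r$ steps, so $\deg(f^n,z)\le d^r$. Hence $M_n\le|W_n|\le rd^r$, and $N$ is finite.

Suppose now that $e=\deg(f^q,p)\ge2$. The variable $\Lambda_p$ takes some finite value $c$ with positive probability. Since $w_q=p$ with positive probability, the same is true of $ec$ and $e^2c$. The probability that $w_m\in P$ and $\deg(f^m,w_m)\le e^2c$ is at most $re^2c/d^m$. So for some $m$, independent of $n$, there are three points of $f^{-m}(p)\setminus P$ at which $f^m$ has local degrees $c$, $ec$ and $e^2c$.

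Let $W$ be the set of descendants of $W_n$ on level $n+m$. It is $N$-invariant and is a union of at most $rd^m$ cycles of $\gamma$. The three points give three cycles in $W$, below which $\ell$ is constant with three different values. Since $N$ and $\gamma$ preserve $\ell$, they map to three different cycles of $\gamma$ on the set of $N$-orbits of level $n+m$.

This set of $N$-orbits is a quotient $G$-set of the level. It gives a factorization of $f^{n+m}$ through a branched covering $B:S^2\to\Sigma$ of degree $M_{n+m}$, where $\Sigma$ is a closed connected surface. Our three cycles give three points of $\Sigma$. Their preimages under $B$ correspond to $\gamma$-cycles in $W$, so there are at most $rd^m$ of them. On the other hand, Riemann--Hurwitz gives
$$\sum_{y\in\Sigma}\bigl(M_{n+m}-|B^{-1}(y)|\bigr)\le2M_{n+m}-2,$$
so any three points have at least $M_{n+m}+2$ preimages. Thus $M_{n+m}\le rd^m$ for arbitrarily large $n$, and $N$ is finite.
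\end{proof}

\begin{theorem}\label{img}
Let $f$ be a Thurston map and $\B$ a base class. Then $\IMG(f)\in E(\B)$ if and only if $\IMG(f)\in\B$. Moreover, $\IMG(f)$ is elementary amenable if and only if the orbifold of $f$ is parabolic.
\end{theorem}
\begin{proof}
In the parabolic case $G=\IMG(f)$ is virtually abelian, so it belongs to $\B$. In the hyperbolic case all small normal subgroups are finite by Lemmas \ref{scott} and \ref{lengths}, and Corollary \ref{transitive} applies.

It remains to show that $G$ is not virtually abelian in the hyperbolic case. Otherwise it has countably many subgroups, so $\Stab_G(\xi)$ equals a fixed subgroup $L$ on a set of positive measure. As $\mu$ is invariant, $L$ has finitely many conjugates. A level-transitive action is ergodic, so almost every stabilizer is one of these conjugates. The intersection of their normalizers is a normal subgroup of finite index. It preserves lengths, because $\ell_i(\xi)$ is determined by $\Stab_G(\xi)$. By Lemma \ref{lengths} it is finite, although $G$ is infinite.
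\end{proof}

In particular, let $f$ be a post-critically finite rational map with hyperbolic orbifold whose Julia set is not the sphere. Then $\IMG(f)$ is amenable by \cite{MNZ1}, and it is not elementary amenable.

\paragraph*{Sharpness.}
From now on $\B$ is the class of virtually abelian groups. Given cyclic groups $C_0,C_1,\ldots$ with generators $1$, let $\sigma_i$ be the permutation of $\prod_jC_j$ that adds $1$ to the $i$-th coordinate if all earlier coordinates vanish, and does nothing otherwise. Any $m$ of the $\sigma_i$ act on each of their orbits through an iterated wreath product of $m$ of the $C_j$. So they generate a solvable group of derived length at most $m$.

When all $C_j=\Z$, the elements $\sigma_0,\ldots,\sigma_{m-1}$ generate the group $U_m$, where $U_1=\Z$ and $U_{m+1}=U_m\wr\Z$. A word in them that is nontrivial for $C_j=\Z$ remains nontrivial for $C_j=\Z/2^n$ with $n$ large. Hence a group whose $m$ generators can be mapped to $\sigma_0,\ldots,\sigma_{m-1}$ with $C_j=\Z/2^n$, for every $n$, maps onto $U_m$.

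We have $\rk U_m=m$. The upper bound follows from solvability. For the lower bound, let $U_{m+1}/N$ be virtually abelian, and take a finite index subgroup $H\le U_{m+1}$ with $[H,H]\le N$. It contains a nontrivial power of the shift and a finite index subgroup $U'$ of one coordinate copy of $U_m$. Their commutators generate a subgroup of $N$ that projects onto $U'$. So $\rk N\ge\rk U_m$, and therefore $\rk U_{m+1}>\rk U_m$.

\begin{example}
\emph{The bound $k+1$ is attained.} This is a form of the tree-wreathing of Brunner and Sidki, \cite{BS}. On the alphabet $\{0,1,*\}$ define, for $j\ge1$,
\begin{align*}
a_0(0w)&=1w,& a_0(1w)&=0a_0(w),& a_0(*w)&=*w,\\
a_j(0w)&=0a_j(w),& a_j(1w)&=1w,& a_j(*w)&=*a_{j-1}(w).
\end{align*}
Then $a_j\in\Pol_j$. The rays $u_0*u_1*\cdots$ with $u_i\in\{0,1\}^*$ are dense. Fix the lengths of the $u_i$ and read $u_i$ in binary, lowest digit first, as an element of $C_i=\Z/2^{|u_i|}$. On this invariant set $a_j$ acts as $\sigma_j$. So $\langle a_0,\ldots,a_k\rangle\le\Pol_k$ has derived length at most $k+1$ and maps onto $U_{k+1}$. Its rank is exactly $k+1$.
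\end{example}

\begin{example}
\emph{An elementary amenable automaton group of infinite rank.} Use the alphabet $\{0,1,\mathsf p,\mathsf q\}$. Let $a_0$ be as above, with both $\mathsf p$ and $\mathsf q$ playing the role of $*$, and define
\begin{align*}
t(0w)&=0t(w),& t(1w)&=1t(w),& t(\mathsf pw)&=\mathsf qw,& t(\mathsf qw)&=\mathsf pt(w),\\
b(0w)&=0b(w),& b(1w)&=1w,& b(\mathsf pw)&=\mathsf pb(w),& b(\mathsf qw)&=\mathsf qa_0(w).
\end{align*}
In a ray $u_0e_1u_1e_2\cdots$ with $e_i\in\{\mathsf p,\mathsf q\}$, read $e_1e_2\cdots$ as a $2$-adic integer $y$, with $\mathsf p=0$ and $\mathsf q=1$. Then $t$ adds $1$ to $y$ and commutes with $a_0$. The element $b_j=t^jbt^{-j}$ fixes $y$ and acts on $(u_i)$ as $\sigma_{v_2(y-j)+1}$, where $v_2$ is the $2$-adic valuation and $\sigma_\infty=1$. Any $m$ of the elements $a_0,b_j$ therefore generate a group of derived length at most $m$. So $\langle a_0,b,t\rangle$ is (locally solvable)-by-cyclic, and it belongs to $EG$. Over $y=0$ the elements $b_1,b_2,b_4,\ldots,b_{2^{m-1}}$ act as $\sigma_1,\ldots,\sigma_m$. Taking $u_0$ empty, we see that they generate a group mapping onto $U_m$. Hence the rank is infinite.
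\end{example}

\begin{example}
\emph{An elementary amenable weakly branch automaton group.} On the alphabet $\{0,1\}^2$, view a ray as a pair $(y,z)$, where $y$ is a $2$-adic integer and $z\in\prod_{j\ge0}\Z/2$. Put
$$t(y,z)=(y+1,z),\qquad c(y,z)=(y,\sigma_0z),\qquad b(y,z)=(y,\sigma_{v_2(y)+1}z).$$
Together with $1$ these are the states of an automaton. Indeed, $t|_{(1,0)}=t|_{(1,1)}=t$, $b|_{(0,0)}=b$, $b|_{(1,0)}=c$, and the other sections on the first level are trivial. Let $G=\langle t,b,c\rangle$ and $b_j=t^jbt^{-j}$.

Any $m$ of the elements $c,b_j$ generate a subgroup of a direct power of the $m$-fold iterated wreath product of $\Z/2$. A finitely generated subgroup of a direct power of a finite group is finite. Since $t$ commutes with $c$, the group $G$ is (locally finite)-by-cyclic.

Over any $y$, the elements $c,b_j$ realize every $\sigma_i$, so $G$ is level-transitive. If $v_2(y)<n$, then $b$ and $b_{2^n}$ act over $y$ in the same way. If $v_2(y)\ge n$, both move only points with $z_0=\cdots=z_n=0$. Hence $[b,b_{2^n}]$ is supported below the vertex $(0,0)^n$. It is nontrivial, since it acts as $[\sigma_{n+2},\sigma_{n+1}]$ when $v_2(y)=n+1$. Thus $G$ is weakly branch, and neither Theorem \ref{poltrans} nor Corollary \ref{weakly} extends to all finite automata.
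\end{example}

\end{document}
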